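\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\Pod}{pod}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Newman's conjecture modulo $6$]{Newman's conjecture modulo $6$ for
signed and colored partitions with distinct odd parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newman conjectured that the partition function lies in every residue class
modulo every integer $M$ infinitely often. This is known for $M=2$ and for
$M$ coprime to $6$. We prove the analogous statement for the modulus $6$ for
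two weakly holomorphic modular forms that still have a pole modulo $2$. Their
coefficients are $(-1)^n\Pod(n)$, where $\Pod(n)$ counts the partitions of $n$
with distinct odd parts, and the number of $7$-tuples of such partitions of
total size $n$. In particular $\Pod(n)$ is coprime to $6$ infinitely often.
A Hecke-type congruence fixes the residue modulo $3$ along multipliers whose
prime factors split in a real quadratic field. We show that the parity recurs
along these multipliers, since otherwise a quadratic irrational would have an
eventually periodic binary expansion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Newman \cite{Ne} conjectured in 1960 that for all integers $M\ge1$ and $r$ the
partition function satisfies
\begin{equation}\label{eq:newman}
p(n)\equiv r\pmod M
\end{equation}
for infinitely many $n$. The case $M=2$ is due to Kolberg \cite{Ko}. Ahlgren
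and Boylan \cite{AB} settled the powers of primes $\ell\ge5$, and Choi and Lee
\cite{CL} settled almost all $M$ with a given number of prime factors. The
strongest result is the following.

\begin{theorem}[Choi \cite{Ch}]
If $(M,6)=1$, then \eqref{eq:newman} has infinitely many solutions for every $r$.
\end{theorem}

The same question has been studied for the coefficients of other weakly
holomorphic modular forms; see \cite[\S1]{Ch}. The known method replaces part
of the generating function by a congruent holomorphic form. It then changes the
residue by multiplying the exponent of $q$ by a square $m^2$, where the prime
factors of $m$ satisfy Chebotarev conditions.

Even moduli $M>2$ have resisted this method. Every arithmetic progression
contains infinitely many $n$ with $p(n)$ of either parity \cite{On96,Ra}. So
the parity can be prescribed together with the residue \emph{zero} given by a
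Ramanujan-type congruence. For a nonzero residue one needs information on the
parity inside a square class. Here the following conjecture of Ono \cite{On10}
has recently been proved.

\begin{theorem}[Ono and Swaminathan \cite{OS}]\label{thm:OS}
If $D\equiv23\pmod{24}$ is positive and squarefree, then $p((Dm^2+1)/24)$
takes each parity for infinitely many $m$ coprime to $6$.
\end{theorem}

This says nothing about the prime factors of $m$, and the multipliers allowed
by a nontrivial Chebotarev condition have density zero.

We overcome this difficulty for two relatives of $p(n)$. Let $\Pod(n)$ be the
number of partitions of $n$ in which no odd part is repeated. Let $\Pod_7(n)$
be the number of ordered $7$-tuples of such partitions of total size $n$. With
$\psi(q)=\sum_{n\ge0}q^{n(n+1)/2}$ and $b(n):=(-1)^n\Pod(n)$ we have \cite{HS}
\begin{equation}\label{eq:gf}
\frac1{\psi(q)}=\sum_{n\ge0}b(n)q^n,\qquad
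\frac1{\psi(q)^7}=\sum_{n\ge0}(-1)^n\Pod_7(n)q^n.
\end{equation}
The parity of $b(n)$ is that of the number of $3$-colored partitions of $n$,
and also that of the coefficient of $q^{8n-1}$ in Klein's function $j(z)$. Like
the parity of $p(n)$, it does not come from a holomorphic modular form. For odd
$m$ put
\[
s_m=\tfrac18(m^2-1).
\]
Our main result is

\begin{theorem}\label{thm:main}
Let $n$ be a positive integer.
\begin{enumerate}
\item[(i)] If $3\nmid n$, then there are infinitely many odd $m>0$ with
\[
b(m^2n-s_m)\equiv b(n)\pmod 6 .
\]
\item[(ii)] If $n\equiv2\pmod3$, then there are infinitely many odd $m>0$ with
\[
\Pod_7(m^2n-7s_m)\equiv \Pod_7(n)\pmod 6 .
\]
\end{enumerate}
\end{theorem}

A few initial values then give

\begin{corollary}\label{cor:newman}
Each of the sequences $(-1)^n\Pod(n)$ and $\Pod_7(n)$ lies in every residue
class modulo $6$ infinitely often. In particular, $\gcd(\Pod(n),6)$ takes each
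of the values $1$, $2$, $3$ and $6$ infinitely often.
\end{corollary}

To our knowledge these are the first cases of Newman's problem, for an even
modulus greater than $2$, in which the generating function keeps its pole
modulo $2$.

The new ingredient is an analogue of Theorem \ref{thm:OS} that controls the
prime factors of $m$. Define
\begin{equation}\label{eq:cdef}
\vartheta(q):=q\,\psi(q^8)=\sum_{\substack{x\ge1\\ x\text{ odd}}}q^{x^2},
\qquad \frac1{\vartheta(q)}=\sum_N c(N)q^N .
\end{equation}
Thus $c(8n-1)=b(n)$ for $n\ge0$, and $c$ is zero at all other rational
arguments. For $d\ge1$ let $\cS(d)$ be the set of odd positive integers all of
whose prime factors $\ell$ satisfy $\leg d\ell=1$.

\begin{theorem}\label{thm:parity}
Let $d$ be a positive integer that is neither a square nor a multiple of $4$.
Let $N_1,\dots,N_s$ be positive integers congruent to $7$ modulo $8$, all of
whose prime factors divide $d$. Then
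\begin{equation}\label{eq:parity}
\sum_{\nu=1}^s c(N_\nu m^2)\equiv\sum_{\nu=1}^s c(N_\nu)\pmod2
\end{equation}
for infinitely many $m\in\cS(d)$.
\end{theorem}

Our method imposes only one splitting condition, and only in a real quadratic
field. For this reason we do not settle any new case of \eqref{eq:newman} for
$p(n)$ itself. Nor can we remove the sign $(-1)^n$ in Corollary
\ref{cor:newman}, since that would need a second condition, $\leg2m=1$.

Section \ref{sec:main} deduces Theorem \ref{thm:main} and its corollary from
Theorem \ref{thm:parity}. Part (i) rests on a Hecke-type congruence modulo $3$
with eigenvalue $1+\ell$. Section \ref{sec:parity}, which is independent of
Section \ref{sec:main}, contains the proof of Theorem \ref{thm:parity}. It uses
Zagier's traces of singular moduli and the Cartier operator.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with the behavior of $c(N)$ modulo $3$. Let $r_k(N)$ be the number of
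representations of $N$ as a sum of $k$ squares of integers, with $r_k(N)=0$ for
$N\notin\Z$. Write $\vartheta(q)^k=\sum_N t_k(N)q^N$. We need two classical
facts. The first is that \cite{BK}
\begin{equation}\label{eq:rt}
\begin{aligned}
r_5(N)&=112\,t_5(N) &&\text{if } N\equiv5\pmod 8,\\
r_7(N)&=2368\,t_7(N) &&\text{if } N\equiv7\pmod 8.
\end{aligned}
\end{equation}
The second is the Hecke relation for $k=2\lambda+1\in\{5,7\}$ (see \cite{Co}).
For every odd prime $\ell$ and every $N\ge1$,
\begin{equation}\label{eq:rhecke}
r_k(\ell^2N)+\leg{(-1)^\lambda N}{\ell}\ell^{\lambda-1}r_k(N)
+\ell^{2\lambda-1}r_k(N/\ell^2)=(1+\ell^{2\lambda-1})\,r_k(N).
\end{equation}
The connection between $\Pod(3n+2)$ and five squares in the next proof is known;
see Hirschhorn and Sellers \cite{HS} and Lovejoy and Osburn \cite{LO}.

\begin{proposition}\label{prop:hecke}
Let $\ell\ge5$ be prime. If $N>0$, $N\equiv7\pmod8$ and $N\not\equiv2\pmod3$, then
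\begin{equation}\label{eq:hecke}
c(\ell^2N)+\leg{-N}{\ell}c(N)+\ell\,c(N/\ell^2)\equiv(1+\ell)\,c(N)\pmod3 .
\end{equation}
\end{proposition}

\begin{proof}
All congruences between series or coefficients in this proof are modulo $3$.
Write $\vartheta(q)=A+B$, where $B=\vartheta(q^9)\equiv\vartheta(q^3)^3$. Every
exponent in $A$ is congruent to $1$ modulo $3$. We have
\[
\frac1{\vartheta(q)}\equiv\frac{(A+B)^2}{\vartheta(q^3)}
\equiv\vartheta(q^3)^5-A\,\vartheta(q^3)^2+\frac{A^2}{\vartheta(q^3)} .
\]
The three terms on the right have exponents congruent to $0$, $1$ and $2$
respectively. Since $\vartheta(q)^7\equiv(A+B)\vartheta(q^3)^2$, the series
$A\,\vartheta(q^3)^2$ is congruent to the part of $\vartheta(q)^7$ with
exponents congruent to $1$. Now $112\equiv2368\equiv1$, so \eqref{eq:rt} gives
\[
c(N)\equiv
\begin{cases}
r_5(N/3)&\text{if } N\equiv15\pmod{24},\\
-r_7(N)&\text{if } N\equiv7\pmod{24}.
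\end{cases}
\]
Both classes modulo $24$ are preserved by multiplication and exact division by
$\ell^2$. Also $\ell^2\equiv1$ and
$\ell^5\equiv\ell^3\equiv\ell\equiv\leg{-3}\ell$. In the first case we apply
\eqref{eq:rhecke} to $r_5(N/3)$ and use $\leg{N/3}\ell\ell\equiv\leg{-N}\ell$.
In the second case we apply it to $r_7(N)$. Either way we obtain \eqref{eq:hecke}.
\end{proof}

\subsection*{Part (i)}
Let $N=8n-1$, so that $N\not\equiv2\pmod3$. For odd $m$ put
\[
u(m)=c(Nm^2)=b(m^2n-s_m).
\]
Let $m\in\cS(3N)$ and let $\ell\in\cS(3N)$ be prime. Then $\ell\nmid6N$, and
$\leg{-N}\ell=\leg{-3}\ell\equiv\ell\pmod3$. Proposition \ref{prop:hecke},
applied to $Nm^2$, gives
\[
u(\ell m)-u(m)\equiv
\begin{cases}
0&\text{if }\ell\nmid m,\\
\ell\,\bigl(u(m)-u(m/\ell)\bigr)&\text{if }\ell\mid m
\end{cases}
\pmod 3 .
\]
By induction on the number of prime factors of $m$, counted with multiplicity,
\begin{equation}\label{eq:const}
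u(m)\equiv u(1)\pmod3\qquad\text{for all } m\in\cS(3N).
\end{equation}
The integer $d=3N$ is congruent to $5$ modulo $8$, so it is odd and not a
square. By Theorem \ref{thm:parity} with $s=1$ and $N_1=N$, we have
$u(m)\equiv u(1)\pmod2$ for infinitely many $m\in\cS(3N)$. Together with
\eqref{eq:const} this proves (i).

\subsection*{Part (ii)}
Write $\vartheta(q)^{-7}=\sum_N c_7(N)q^N$, so that $c_7(8n-7)=(-1)^n\Pod_7(n)$.
With $A$ and $B$ as above, $\vartheta^{-7}\equiv(A+B)^2/B\pmod3$. The part of
the right side with exponents divisible by $3$ is $B$. Hence, for positive
$N\equiv9\pmod{24}$,
\begin{equation}\label{eq:c7mod3}
c_7(N)\equiv
\begin{cases}
1&\text{if $N$ is a square},\\ 0&\text{otherwise}
\end{cases}
\pmod3 .
\end{equation}

Next we claim that
\begin{equation}\label{eq:c7mod2}
c_7(N)\equiv c(7N)+c(N/7)\pmod2 .
\end{equation}
We use the congruence $j\equiv1/\vartheta\pmod 2$, which is recalled in
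\eqref{eq:jmod2} below. The function $j(7z)+\sum_{a=0}^6j((z+a)/7)$ is a monic
polynomial of degree $7$ in $j$ with integer coefficients. Modulo $2$ it equals
$\sum_N(c(7N)+c(N/7))q^N$, whose exponents are congruent to $1$ modulo $8$. The
exponents of $j^i$ modulo $2$ are congruent to $-i$ modulo $8$. So the
polynomial reduces to $j^7$, and \eqref{eq:c7mod2} follows.

Now let $n\equiv2\pmod3$, and put $N=8n-7$ and $d=2(7N)^2$. Then
$N\equiv9\pmod{24}$. For $m\in\cS(d)$ put $n'=m^2n-7s_m$, so that $8n'-7=Nm^2$.
By \eqref{eq:c7mod3} we have $c_7(Nm^2)\equiv c_7(N)\pmod3$. Since
$m\equiv\pm1\pmod8$, the integer $s_m$ is even and $n'\equiv n\pmod2$. Therefore
\[
\Pod_7(n')\equiv\Pod_7(n)\pmod3\qquad\text{for all } m\in\cS(d).
\]
We apply Theorem \ref{thm:parity} to the single integer $7N$ if $7\nmid N$, and
to the pair $7N$, $N/7$ if $7\mid N$. No element of $\cS(d)$ is divisible by
$7$. So \eqref{eq:c7mod2} shows that $c_7(Nm^2)\equiv c_7(N)\pmod2$ for
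infinitely many $m\in\cS(d)$. This proves (ii). \qed

\begin{proof}[Proof of Corollary \ref{cor:newman}]
The arguments $m^2n-s_m$ and $m^2n-7s_m$ increase strictly with $m$. It is
therefore enough to find, for each residue, one $n$ to which Theorem
\ref{thm:main} applies. From \eqref{eq:gf} we compute
\[
\begin{array}{c|cccccc}
n&25&2&5&4&8&1\\\hline
b(n)&-420&1&-4&3&10&-1\\
b(n)\bmod6&0&1&2&3&4&5
\end{array}
\]
and none of these $n$ is divisible by $3$.

For $\Pod_7(n)$, the residue modulo $3$ is given by \eqref{eq:c7mod3}. The
congruence $\psi(q)^{-7}\equiv\psi(q)/\psi(q^8)\pmod2$ gives
\[
\Pod_7(n)\equiv\sum_T\Pod\Bigl(\frac{n-T}8\Bigr)\pmod2,
\]
where $T$ runs over the triangular numbers with $0\le T\le n$ and
$T\equiv n\pmod8$. Using $\Pod(1)=1$, $\Pod(7)=7$, $\Pod(17)=86$ and
$\Pod(22)=236$ we find
\[
\begin{array}{c|cccccc}
n&5&56&191&8&2&11\\\hline
8n-7&33&21^2&39^2&57&3^2&9^2\\
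T&\text{none}&0&15,\,55&0&\text{none}&3\\
\Pod_7(n)\bmod6&0&1&2&3&4&5
\end{array}
\]
and all of these $n$ are congruent to $2$ modulo $3$.
\end{proof}

\section{Proof of Theorem \ref{thm:parity}}\label{sec:parity}

The proof has three steps. First, the divisor sums of $m\mapsto c(Nm^2)$ are
shown to be coefficients of a rational function of $\vartheta$ modulo $2$. This
step follows the treatment of $p(n)$ by Ono \cite{On10} and by Lee and Zamorzaev
\cite{LZ}. Second, the coefficients at powers of $2$ of any series algebraic
over $\F_2(\vartheta)$ are shown to be eventually periodic. Third, we apply this
to a product with a theta series. Multiplying by a theta series to detect odd
coefficients goes back to Kolberg \cite{Ko}; see also \cite{BGS,Wa}.

Let $q=e^{2\pi iz}$. Jacobi's identity gives
$q\prod_{n\ge1}(1-q^{8n})^3\equiv\vartheta(q)\pmod2$, and the Eisenstein series
$E_4$ is congruent to $1$. Hence
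\begin{equation}\label{eq:jmod2}
j(z)=\frac{E_4(z)^3}{\eta(z)^{24}}\equiv\frac1{\vartheta(q)}\pmod2 .
\end{equation}
In the same way Zagier's form of weight $\frac32$ satisfies
\begin{equation}\label{eq:g}
g(z):=\Bigl(\sum_{n\in\Z}(-1)^nq^{n^2}\Bigr)\frac{E_4(4z)}{\eta(4z)^6}
=\sum_{N\ge-1}\beta(N)q^N\equiv\frac1{\vartheta(q)}\pmod2 .
\end{equation}

Let $N\equiv7\pmod8$ be positive. Let $Q$ run over the
$\mathrm{SL}_2(\Z)$-classes of positive definite integral binary quadratic
forms of discriminant $-N$, primitive or not. Let $\tau_Q$ be the corresponding
point of the upper half plane. None of these forms has automorphisms other than
$\pm1$ in $\mathrm{SL}_2(\Z)$. Put
\[
H_N(X)=\prod_Q\bigl(X-j(\tau_Q)\bigr)\in\Z[X].
\]
For $k\ge0$ let $J_k$ be the polynomial in $j$ with $J_k=q^{-k}+O(q)$, and put
$\mathrm{Tr}_k(N)=\sum_QJ_k(\tau_Q)$. The generating function for the $J_k$
\cite{AKN} gives
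\begin{equation}\label{eq:logder}
\sum_{k\ge0}\mathrm{Tr}_k(N)\,q^k=-\frac{H_N'(j)}{H_N(j)}\;q\frac{dj}{dq}.
\end{equation}

For an odd prime $\ell$, the Hecke operator $T_\ell$ of weight $\frac32$ sends
$\sum a(n)q^n$ to
\[
\sum\Bigl(a(\ell^2n)+\leg{-n}\ell a(n)+\ell\,a(n/\ell^2)\Bigr)q^n .
\]
It is extended to odd indices by multiplicativity and the rule
$T_{\ell^{e+1}}=T_\ell T_{\ell^e}-\ell\,T_{\ell^{e-1}}$.

\begin{theorem}[Zagier {\cite[Theorems 1 and 5]{Za}}]\label{thm:zagier}
For odd $k\ge1$, the coefficient of $q^N$ in $g\,|\,T_k$ is $-\mathrm{Tr}_k(N)$.
\end{theorem}

From now on $\vartheta$ and $j=1/\vartheta$ denote elements of $\F_2((q))$.

\begin{lemma}\label{lem:lift}
For each positive $N\equiv7\pmod8$ there is a power series
$F_N\in\F_2(\vartheta)$ whose coefficient of $q^k$ is
\[
\sum_{m\mid k}c(Nm^2)\bmod2
\]
for every $k\ge1$ coprime to $2N$.
\end{lemma}

\begin{proof}
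Let $F_N$ be the reduction of \eqref{eq:logder} modulo $2$. The polynomial $H_N$
is monic. Also $q\,dj/dq=j$ in $\F_2((q))$, because all exponents of $j$ are odd.
Thus
\begin{equation}\label{eq:FN}
F_N=\frac{j\,H_N'(j)}{H_N(j)}\in\F_2(\vartheta).
\end{equation}

Let $\ell$ be an odd prime and $n$ a positive integer prime to $\ell$. Put
$\chi=\leg{-n}\ell$, and let $Z_i$ be the linear functional that takes the
coefficient of $q^{\ell^{2i}n}$. Then
\[
Z_0\circ T_\ell=Z_1+\chi Z_0,\qquad
Z_i\circ T_\ell=Z_{i+1}+\ell Z_{i-1}\quad(i\ge1).
\]
By induction, $Z_0\circ T_{\ell^e}=\sum_{i=0}^e\chi^{e-i}Z_i$. We apply this to
each prime dividing $k$ in turn. Theorem \ref{thm:zagier} then gives
\[
\mathrm{Tr}_k(N)=-\sum_{m\mid k}\leg{-N}{k/m}\beta(Nm^2)
\qquad\text{for }(k,2N)=1 .
\]
Each symbol is $\pm1$, and $\beta(Nm^2)\equiv c(Nm^2)\pmod2$ by \eqref{eq:g}.
\end{proof}

The next lemma is proved with the Cartier operator, in the manner of the
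geometric proof of Christol's theorem due to Speyer and Bridy \cite{Br}. There
the series is algebraic over $\F_2(q)$. The argument carries over because
$dq/q=d\vartheta/\vartheta$.

\begin{lemma}\label{lem:periodic}
If $h=\sum a(n)q^n\in\F_2((q))$ is algebraic over $\F_2(\vartheta)$, then the
sequence $a(2^i)$, $i\ge0$, is eventually periodic.
\end{lemma}

\begin{proof}
We may assume $h\ne0$. The field $K=\F_2(\vartheta,h)$ is a function field in
one variable over a perfect field, so $[K:K^2]=2$. All exponents of $\vartheta$
are odd, so $\vartheta\notin K^2$. Hence $d\vartheta\neq0$, and each $f\in K$ can
be written uniquely as
\[
f=u^2+v^2\vartheta,\qquad u,v\in K.
\]
The series $u^2$ has only even exponents, and $v^2\vartheta$ has only odd ones.
Therefore $u=f\,|\,U$, where
\[
\Bigl(\sum\alpha(n)q^n\Bigr)\Big|\,U=\sum\alpha(2n)q^n.
\]
So $U$ maps $K$ to itself. Moreover $d(f\vartheta)=u^2\,d\vartheta$.

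For a place $P$ of $K$ put $e_P=\ord_P(d\vartheta/\vartheta)$. Since
$\ord_P(dy)\ge\ord_P(y)-1$ for all $y\in K$, we obtain
\[
2\ord_P(f\,|\,U)\ge\ord_P(f)-e_P-1 .
\]
Let $n_P=\max(0,e_P,-\ord_Ph)$, which is zero for all but finitely many $P$.
If $\ord_P(f)\ge-n_P$, then $2\ord_P(f\,|\,U)\ge-2n_P-1$, and so
$\ord_P(f\,|\,U)\ge-n_P$. Thus $U$ preserves the Riemann--Roch space
\[
\{f\in K:\ \ord_P(f)\ge-n_P\text{ for all }P\}.
\]
This space contains $h$ and is a finite set. Hence $h\,|\,U^i$ is eventually
periodic in $i$. Its coefficient of $q$ is $a(2^i)$.
\end{proof}

We can now prove Theorem \ref{thm:parity}. For $m\in\cS(d)$ define an element of
$\F_2$ by
\[
w(m)=\gamma+\sum_{\nu=1}^s c(N_\nu m^2),\qquad\text{where }
\gamma=1+\sum_{\nu=1}^s c(N_\nu).
\]
Then $w(m)=1$ exactly when \eqref{eq:parity} holds. In particular $w(1)=1$.
Consider the power series
\[
F=\gamma\,\vartheta+\sum_{\nu=1}^sF_{N_\nu}=\sum_{k\ge0}a(k)q^k\in\F_2(\vartheta).
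\]
Every $k\in\cS(d)$ is coprime to $2d$, and hence to each $2N_\nu$. For odd $k$,
the coefficient of $q^k$ in $\vartheta$ is the number of divisors of $k$ modulo
$2$. So Lemma \ref{lem:lift} gives
\begin{equation}\label{eq:aw}
a(k)=\sum_{m\mid k}w(m)\qquad\text{for }k\in\cS(d).
\end{equation}

Suppose that $w(m)=1$ for only finitely many $m\in\cS(d)$. Let $L$ be the
product of these $m$. Write $d=2^\delta d'$ with $\delta\in\{0,1\}$ and $d'$ odd,
and put
\[
e=d'L^2,\qquad \xi=\sqrt{2^\delta/e}\,.
\]
Then $e$ is odd, and $\xi$ is irrational because $d$ is not a square.

Let $i\ge1$, let $x$ be an odd integer with $0<x<2^i\xi$, and put
\[
k=2^{2i+\delta}-ex^2 .
\]
This is a positive odd integer. A prime $\ell$ dividing $k$ cannot divide $ex$,
since it would then divide $2^{2i+\delta}$. From
$2^\delta4^i\equiv d'(Lx)^2\pmod\ell$ we get $\leg d\ell=1$. Thus $k\in\cS(d)$
and $(k,L)=1$. The only divisor $m$ of $k$ with $w(m)=1$ is therefore $m=1$, and
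\eqref{eq:aw} gives $a(k)=1$.

It follows that the coefficient of $q^{2^{2i+\delta}}$ in the series
\[
h=F(q)\,\vartheta(q^e)
\]
is the number of odd $x$ with $0<x<2^i\xi$, taken modulo $2$. Put
$y_i=\lfloor2^i\xi\rfloor$ and write $y_i=2y_{i-1}+\varepsilon_i$. Then
$\varepsilon_i\in\{0,1\}$ is the $i$th binary digit of $\xi$ after the point. The
number of odd $x$ in question is $y_{i-1}+\varepsilon_i$. So for $i\ge2$ the
coefficient equals
\begin{equation}\label{eq:digits}
\varepsilon_{i-1}+\varepsilon_i\bmod2 .
\end{equation}

On the other hand, the modular equation of level $e$ shows that $j(ez)$ is a
root of a monic polynomial with coefficients in $\Z[j(z)]$. By
\eqref{eq:jmod2}, the series $\vartheta(q^e)$ is algebraic over
$\F_2(\vartheta)$, and so is $h$. By Lemma \ref{lem:periodic} the sequence
\eqref{eq:digits} is eventually periodic, say with period $t$. Then
$\varepsilon_{i+t}+\varepsilon_i$ is eventually constant modulo $2$, so
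$\varepsilon_{i+2t}=\varepsilon_i$ for all large $i$. This contradicts the
irrationality of $\xi$, and Theorem \ref{thm:parity} follows. \qed

\medskip

As an example, take $n=1$ in Theorem \ref{thm:main}(i), so that $N=7$ and
$b(1)=-1$. The two smallest primes in $\cS(21)$ are $5$ and $17$. Since
$H_7(X)=X+3375$, formula \eqref{eq:FN} gives
\[
F_7=\frac1{1+\vartheta}=1+\vartheta+\vartheta^2+\cdots .
\]
The coefficient of $q^5$ is $1$, and it comes from $\vartheta^5$. The coefficient
of $q^{17}$ is $0$, because the contributions of $\vartheta^9$ and
$\vartheta^{17}$ cancel. By Lemma \ref{lem:lift}, $c(7\cdot5^2)$ is even and
$c(7\cdot17^2)$ is odd. Both are congruent to $-1$ modulo $3$ by \eqref{eq:const}.
The first conclusion agrees with $b(22)=236$. The second says that
\[
b(253)\equiv b(1)\pmod 6,\qquad\text{that is,}\qquad\Pod(253)\equiv1\pmod6 .
\]

\end{document}
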